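\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{problem}{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\def\ri{{\rm i}}
\def\bz{\mathbb Z}
\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\ca{\mathcal A}
\def\cb{\mathcal B}
\DeclareMathOperator{\li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rate}{rate}

\begin{document}

\title[Zero attractors of Rogers--Ramanujan type polynomials]
{Zero attractors of polynomials from Rogers--Ramanujan type series}
\author{Claude}
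\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridges, Craig, Folsom and Rolen asked for the zero attractors of the
polynomials in $w$ that occur as coefficients of $q^n$ in
$\sum_m w^mq^{am^2+bm}/(q;q)_m$. We determine them whenever $a>0$ and the
exponents are integers. The attractor is the negative real axis if $2a$ is
odd. If $2a$ is even, it contains the boundary of a bounded region in the
left half-plane. In particular, the zeros of the Rogers--Ramanujan
polynomials do not approach the real axis, contrary to a claim of these
authors. For non-integral exponents we show that the attractor is an explicit
union of rays, for all rational $a\ge1/2$ and $b$, and for all but finitely
many rational $b$ modulo $1$ when a rational $a\in(0,1/2)$ is given.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

\subsection{Background}
For $0<|q|<1$ we write $(z)_m=\prod_{0\le j<m}(1-zq^j)$, where
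$0\le m\le\infty$, and we let $\li_2(z)=\sum_{j\ge1}z^j/j^2$ be the
dilogarithm. Logarithms and square roots are principal unless stated
otherwise.

A closed set $\ca\subset\bc$ is the \emph{zero attractor} of a sequence of
polynomials $p_n$ if it has two properties. Every open set that meets $\ca$
contains a zero of $p_n$ for all large $n$, and every compact set disjoint
from $\ca$ contains no zero of $p_n$ for all large $n$.

Boyer and Goh \cite{BG} found the zero attractor of the coefficients of
$1/(wq)_\infty$, which count partitions by their number of parts. Inside the
unit disc it consists of curves along which two roots of unity contribute
equally in the circle method. Boyer and Parry \cite{BP} and Parry \cite{Pa}
extended this approach to other infinite products. Bridges, Craig, Folsom and
Rolen \cite[Section 3.2]{BCFR} turned to the series
\begin{equation}\label{eqP}
P(w,q)=\sum_{m\ge0}\frac{w^mq^{am^2+bm}}{(q)_m}=\sum_n p_{a,b}(w;n)\,q^n,
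\end{equation}
which in general have no product form, and posed the following problem.

\begin{problem}[\cite{BCFR}]
Determine the zero attractor of the polynomials $p_{a,b}(w;n)$ in terms of
$a$ and $b$.
\end{problem}

The pairs $(a,b)=(1,0)$ and $(1,1)$ give the sum sides of the
Rogers--Ramanujan identities. For these, computations led to the following
prediction.

\begin{claim}[\cite{BCFR}]
For $b\in\{0,1\}$, the zeros of $p_{1,b}(w;n)$ satisfy $\re w\le0$, and their
imaginary parts tend to $0$ as $n\to\infty$.
\end{claim}

The data in \cite{BCFR} also show zeros along the imaginary axis for
$(a,b)=(1/2,1)$, and along radial segments for $(1,1/3)$ and $(1,1/4)$. For
comparison, replacing $(q)_m$ by $(q)_m^2$ in the case $(1,0)$ gives the
Durfee polynomials, which Huang and Zhang \cite{HZ} recently proved to be
real-rooted.

For $w>0$, the behavior of such series as $q\to1$ is classical; see Meinardus
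\cite{Me} and McIntosh \cite{Mc}. Garoufalidis and Zagier \cite{GZ} studied
radial limits at roots of unity for $w=1$. For positive $w$ and $q$, Zhou
\cite[Theorem 1.1]{Zh} wrote $1/(q)_m=(q^{m+1})_\infty/(q)_\infty$ and used
Poisson summation to expand the series into terms indexed by the
determinations of $\log w$. To locate zeros one needs sharp bounds for complex
$w$ and for $q$ on a whole circle. We obtain them from a contour form of the
same summation, together with a Gaussian integral of the kind used in
\cite{Me}.

\subsection{Integral exponents and the Rogers--Ramanujan polynomials}
Let $a>0$ and $b$ be rational, and put
\[
Q(m)=am^2+bm,\qquad A=2a,\qquad \beta=\pi\min(1,A),\qquad
S=\{m\in\bz:Q(m)\in\bz\}.
\]
We abbreviate $p_{a,b}(w;n)$ to $p_n(w)$. The function
\[
\lambda(x)=Ax+\log(1-e^{-x})
\]
maps $(0,\infty)$ bijectively onto $\br$. By Lemma \ref{lem21}, its inverse
$x(u)$ extends holomorphically to the strip $|\im u|<\beta$. There we define
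\begin{equation}\label{eqV}
V(u)=\frac A2x(u)^2+\int_0^{x(u)}\frac{y\,dy}{e^y-1},
\qquad H(e^u)=\re\sqrt{V(u)}.
\end{equation}

Identity \eqref{eqP} holds as written exactly when $S=\bz$. In that case
$Q(m)=A\binom m2+Bm$ with integers $A\ge1$ and $B$. If $B\ge1$, then $p_n$
counts, by their number of parts, the partitions of $n$ whose parts are at
least $B$ and differ by at least $A$. For integral $A$ the function $H$
extends continuously to $\bc$, and we set
\[
\cb=\{w\in\bc:H(w^2)>2H(w)\},\qquad r_A=(A-1)^{A-1}/A^A\quad(r_1=1).
\]
Our first theorem solves the Problem for integral exponents.

\begin{theorem}\label{th1}
Suppose that $S=\bz$. The zero attractor of $p_n$ is
\[
\ca=\begin{cases}
(-\infty,0] & \text{if $A$ is odd},\\
\partial\cb\cup\big((-\infty,0]\setminus\cb\big) & \text{if $A$ is even}.
\end{cases}
\]
The open set $\cb$ is bounded, lies in $\re w<0$ and contains $[-r_A,0)$. Its
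intersection with a circle $|w|=r$ is empty or is an arc centered at $-r$. As
$w\to0$ on $\partial\cb$, one has $|\im w|\sim|w|^{3/2}$.
\end{theorem}

For even $A$, the set $\cb$ is where $q=-1$ contributes more than $q=1$. In
the Rogers--Ramanujan case $A=2$ it is given by \eqref{eqV} with
$e^x=(1+\sqrt{1+4w})/2$.

\begin{corollary}\label{cor1}
Suppose that $S=\bz$ and $A$ is even. There is $c>0$ such that, for all large
$n$, at least $c\deg p_n$ zeros of $p_n$ satisfy $|\im w|\ge c$. In
particular, the Claim is false for both $b=0$ and $b=1$.
\end{corollary}

It is the second assertion of the Claim that fails. Theorem \ref{th1} shows
that the first holds for all finite limit points of the zeros. We do not
decide it for individual $n$.

\subsection{Rational exponents and rays}
If $S\ne\bz$, then $p_n$ denotes the coefficient of the integral power $q^n$,
as in the examples of \cite{BCFR}. Accordingly, the sum defining $P$ in
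\eqref{eqP} is from now on restricted to $m\in S$. The set $S$ is periodic, so
\begin{equation}\label{eqJ}
\mathbf 1_S(m)=\sum_{\omega\in J}c_\omega\omega^m,\qquad c_\omega\ne0,
\end{equation}
for a finite set $J$ of roots of unity, which is closed under conjugation. We
call the arcs into which $J$ cuts the unit circle its \emph{gaps}.

\begin{theorem}\label{th2}
Suppose that $S\ne\bz$ and that every gap has length at most $2\pi a$. Then
the zero attractor of $p_n$ is the union of the rays from $0$ through the
midpoints of the gaps.
\end{theorem}

\begin{corollary}\label{cor2}
Suppose that $S\ne\bz$. The conclusion of Theorem \ref{th2} holds for every
$b$ if $a\ge1/2$, or if the denominator of $a$ is odd and squarefree. For
any other $a$, it holds for all but finitely many $b$ modulo $1$.
\end{corollary}

Thus the attractors for $(1/2,1)$, $(1,1/3)$ and $(1,1/4)$ are the sets on
which $w^2$, $w^3$ and $w^4$, respectively, lie in $(-\infty,0]$. We do not
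determine the attractor for the pairs with $a<1/2$ left out by Theorem
\ref{th2}. Remark \ref{rem31} shows that its conclusion fails for some of
them.

Both theorems follow from asymptotic formulas for $p_n$.

\begin{theorem}\label{th3}
Consider one of the following cases.
\begin{enumerate}[\rm(a)]
\item $S=\bz$, $k=1$, $w=e^u$, and $\Omega$ is the strip $|\im u|<\pi$. For
even $A$, the points with $w\in\overline\cb$ are removed from $\Omega$.
\item $S=\bz$, $A$ is even, $k=2$, $w=-e^{u/2}$, and $\Omega$ is the set of
$u$ with $|\im u|<\pi$ and $w\in\cb$.
\item $S\ne\bz$, $k=1$, $w=\omega^{-1}e^u$ with $\omega\in J$, and $\Omega$
is the set of $u$ with $|\im u|<\beta/2$ and $|\im u|<|\arg(\omega'w)|$ for
all $\omega'\in J\setminus\{\omega\}$.
\end{enumerate}
There is a holomorphic function $C$ without zeros on $\Omega$ such that,
locally uniformly on $\Omega$,
\[
p_n(w)=(-1)^{(k-1)n}C(u)\,n^{-3/4}
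\exp\Big(\frac2k\sqrt{nV(u)}\Big)(1+o(1))\qquad(n\to\infty).
\]
\end{theorem}

The growth rate in these formulas is
\begin{equation}\label{eqM}
M(w)=\begin{cases}
H(w) & \text{if $S=\bz$ and $A$ is odd},\\
\max\big(H(w),\tfrac12H(w^2)\big) & \text{if $S=\bz$ and $A$ is even},\\
H(\omega w) & \text{if $S\neq\bz$},
\end{cases}
\end{equation}
where in the last line $\omega\in J$ minimizes $|\arg(\omega w)|$, and
$M(0)=0$. It also determines the density of the zeros.

\begin{corollary}\label{cor3}
In Theorems \ref{th1} and \ref{th2}, the normalized counting measure of the
zeros of $p_n$ converges weakly to $\frac{\sqrt a}{\pi}\Delta M$. This is a
probability measure whose support is the zero attractor.
\end{corollary}

Section \ref{sec2} develops the properties of $V$ and derives Theorem
\ref{th3} from an upper bound for $P$, stated as Proposition \ref{prop}.
Section \ref{sec3} deduces the results on zeros. The upper bound is proved in
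Section \ref{sec4}.

\section{The proof of the asymptotic formulas}\label{sec2}

We write $u=\ell+\ri\phi$, $x(u)=\xi+\ri\eta$ and $\ell_+=\max(\ell,0)$. The
function
\[
\rho(Z)=(\re\sqrt Z)^2=\tfrac12(|Z|+\re Z)
\]
is subadditive, and it is nondecreasing in $\re Z$ and in $|\im Z|$. Since
$(\re t)/t=(1+\bar t/t)/2$, we have
\begin{equation}\label{eqrho}
(\re t)\re(Z/t)\le\rho(Z)\qquad(\re t>0).
\end{equation}
As in \cite{BG,Pa}, this inequality dictates the radius in the circle method.
For $h>0$, the inequality $\rho(Z)\le h^2$ is equivalent to
\begin{equation}\label{eqpar}
(\im Z)^2\le4h^2(h^2-\re Z),
\end{equation}
and the cases of equality correspond.

\subsection{The functions $V$ and $H$}

\begin{lemma}\label{lem21}
The function $x(u)$ is holomorphic for $|\phi|<\beta$, and $V'=x$. Near
$e^u=0$, both $x$ and $V$ are power series $e^u+O(e^{2u})$ in $e^u$ with real
coefficients. As $\ell\to+\infty$,
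\begin{equation}\label{eqinf}
V(u)=\frac{u^2}{2A}+\frac{\pi^2}6+o(1),\qquad
H(e^u)^2=\frac{\ell^2}{2A}+\frac{\pi^2}6+o(1),
\end{equation}
uniformly in $\phi$. For $0<\phi<\beta$ one has $0<\eta<\phi/A$ and
$\im V>0$. The function $H(e^u)$ is positive and harmonic, increasing in
$\ell$, and strictly decreasing in $|\phi|$.
\end{lemma}

\begin{proof}
Let $x=\xi+\ri\eta$ be any point with $0<\eta<\pi$, and put
$\theta=\arg(1-e^{-x})$. The triangle with vertices $0,1,e^{-x}$ has the
angles $\eta$ at $0$ and $\theta$ at $1$. So these points $x$ are parametrized
by $\eta,\theta>0$ with $\eta+\theta<\pi$, and
\begin{equation}\label{eqtri}
e^{-\xi}=\frac{\sin\theta}{\sin(\eta+\theta)},\qquad
|1-e^{-x}|=\frac{\sin\eta}{\sin(\eta+\theta)},\qquad
\im\lambda(x)=A\eta+\theta.
\end{equation}
The derivative $\lambda'(x)=A+1/(e^x-1)$ has negative imaginary part. For
$0<\phi<\beta$, the level set $\im\lambda=\phi$ is the segment
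$\theta=\phi-A\eta$, $0<\eta<\phi/A$. Since $\lambda'\ne0$, the function
$\re\lambda$ is strictly monotone along it, and by \eqref{eqtri} it runs from
$-\infty$ to $+\infty$. This gives a holomorphic inverse for $0<\phi<\beta$.
By uniqueness it continues the real inverse, and we extend it by conjugation.

The identity $V'=x$ follows from $x'=1/\lambda'(x)$. The expansions follow by
solving $e^u=e^{Ax}(1-e^{-x})$ near $x=0$ and $Ax=u-\log(1-e^{-x})$ for large
$\ell$. The latter gives $x=u/A+O(e^{-\ell/A})$.

Let $\phi>0$. Integrating $V'=x$ horizontally gives $\im V>0$. Put
$\mu=x/\sqrt V=2(\sqrt V)'$. Then $-\pi/2<\arg\mu<\pi$, and
\begin{equation}\label{eqmu}
\mu^{-2}=\frac A2+\int_0^1\frac{v\,dv}{e^{vx}-1}
\end{equation}
has negative imaginary part. Hence $0<\arg\mu<\pi/2$, which proves the
monotonicity of $H$.
\end{proof}

If $A\ge2$ and $0<\phi<\pi$, then $2\eta+\theta<\pi$. So \eqref{eqtri} gives
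\begin{equation}\label{eqdisc}
|1-e^{-x(u)}|<1\qquad(A\ge2,\ |\phi|<\pi).
\end{equation}

Let $A$ be an integer. If $A=1$, then $x=\log(1+e^u)$ and $V=-\li_2(-e^u)$.
If $A\ge2$, then $z=e^{-x}$ is a branch of the algebraic function defined by
$e^uz^A+z=1$. In both cases $V$ is continuous up to $\phi=\pm\pi$, with
conjugate values, so $H$ is continuous on $\bc$. We record the values on the
line $\phi=\pi$.
\begin{itemize}
\item If $e^\ell<r_A$, then $x<0$, $V<0$ and $H=0$. Indeed,
$e^{Ax}(1-e^{-x})$ increases from $-r_A$ to $0$ on the interval
$\log(1-1/A)<x<0$.
\item If $e^\ell>r_A$, then $\eta=\pi$ for $A=1$. For $A\ge2$, the point $x$
lies on the segment $\theta=\pi-A\eta$, $0<\eta<\pi/A$, by the proof above.
\end{itemize}

For $\re y\ge0$ define
\[
D(y)=\frac{\pi^2}6-\li_2(e^{-y}),\qquad \Psi(y)=uy-\frac A2y^2+D(y).
\]
Then $D'(y)=-\log(1-e^{-y})$ and $\Psi'=u-\lambda$. Integration by parts gives
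$\Psi(x(u))=V(u)$.

\begin{lemma}\label{lem22}
For real $\ell$, the quotient $V(k\ell)/k^2$ decreases strictly to
$\ell_+^2/(2A)$ as $k$ increases to $\infty$. If $|\phi|<\beta/2$, then
\[
\re e^{x}>1,\qquad |1-e^{-x}|<1,\qquad H(e^u)^2>V(2\ell)/4.
\]
\end{lemma}

\begin{proof}
On $(0,\infty)$ the function $D$ is positive, bounded and concave, and
$D(0)=0$. The first assertion therefore follows from
\begin{equation}\label{eqmax}
\frac{V(k\ell)}{k^2}=\max_{v\ge0}\Big(\ell v-\frac A2v^2+\frac{D(kv)}{k^2}\Big).
\end{equation}
If $0\le\phi<\beta/2$, then
$\arg(e^x-1)=\eta+\theta\le\phi/\min(1,A)<\pi/2$. Thus $\re e^x>1$, or
equivalently $|1-e^{-x}|^2<1-e^{-2\xi}$. This gives $2\ell<\lambda(2\xi)$,
that is, $\xi>x(2\ell)/2$. Integrating in $\ell$, we get
$H(e^u)^2\ge\re V(u)>V(2\ell)/4$.
\end{proof}

\begin{lemma}\label{lem23}
Let $A=1$, $\ell>0$ and $0\le\phi\le\pi$, and put $h=H(e^u)$ and
$c=\pi^2/6+\li_2(-e^{-u})$. Then $\ell\im V\le2\pi h^2$, and
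$V_j=\frac12(u+2\pi\ri j)^2+c$ satisfies $\rho(V_j)\le h^2$ for all $j\in\bz$.
\end{lemma}

\begin{proof}
The inversion formula for $\li_2$ gives $V=V_0$. We have $\re c\ge\pi^2/12$
and $0\le\im c\le e^{-\ell}\pi^2/6$. Hence
$2\pi(\ell\re c+\phi\im c)\ge(\ell^2+\phi^2)\im c$, that is,
$2\pi\re(c/u)\ge\im c$. By \eqref{eqrho} with $t=u$,
\begin{equation}\label{eqA1}
2h^2\ge\ell^2+2\ell\re(c/u)\ge\ell^2+\frac\ell\pi\im c.
\end{equation}
As $\im V=\ell\phi+\im c$, the first assertion follows. For $j\ne0$ put
$\phi_j=|\phi+2\pi j|$, so that $\phi_j\ge\phi$ and $\phi_j+\phi\ge2\pi$. By
\eqref{eqA1},
\begin{align*}
(\im V_j)^2-(\im V)^2
&\le(\phi_j-\phi)\big(\ell^2(\phi_j+\phi)+2\ell\im c\big)\\
&\le2h^2(\phi_j^2-\phi^2)=4h^2(\re V-\re V_j).
\end{align*}
Now use \eqref{eqpar}.
\end{proof}

Suppose that $S=\bz$ and that $\zeta$ is a primitive $k$th root of unity. Then
\begin{equation}\label{eqeps}
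\zeta^{Q(m+k)}=\epsilon_k\zeta^{Q(m)},\qquad\epsilon_k=(-1)^{A(k-1)}.
\end{equation}
We shall bound the contribution of $\zeta$ in terms of $H(\epsilon_kw^k)/k$.
This is where the parity of $A$ enters.

\begin{lemma}\label{lem24}
Suppose that $S=\bz$. For $w\ne0$, $\ell=\log|w|$ and all $k\ge1$,
\[
H(\epsilon_kw^k)/k\le M(w)\qquad\text{and}\qquad\ell_+/\sqrt{2A}\le M(w).
\]
\end{lemma}

\begin{proof}
Put $h=H(-e^\ell)$. We first show that $h/\ell$ is nonincreasing for
$\ell>0$. If $A=1$, the equality case of \eqref{eqpar} reads
\[
\Big(Y-\frac12\Big)\Big(\ell^2+\frac{\pi^2}{2Y}\Big)
=\frac{\pi^2}6+\li_2(e^{-\ell}),\qquad Y=\frac{h^2}{\ell^2}.
\]
So $Y>1/2$. The left side increases in $Y$ and in $\ell$, while the right side
decreases in $\ell$. Hence $Y$ decreases.

Let $A\ge2$ and $x=x(\ell+\pi\ri)$. Then $0<\eta<\pi/2$, and $\xi\ge\ell/A>0$
by \eqref{eqdisc} and continuity. For $0\le\im y<\pi/2$, the number
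$(e^y-1)/y=\int_0^1e^{vy}dv$ has positive real part. So \eqref{eqrho} with
$t=x$ and \eqref{eqV} give
\begin{equation}\label{eqlow}
h^2\ge\xi\re(V/x)\ge A\xi^2/2\ge\ell^2/(2A).
\end{equation}
For $0<v<1$, the function $vz^v/(1-z^v)-z/(1-z)$ is holomorphic and bounded on
$\bc\setminus(-\infty,0]$, and it vanishes at $0$. Cauchy's formula, with
$z=e^{-x}$, yields
\[
\frac v{e^{vx}-1}-\frac1{e^x-1}
=\frac{v\sin\pi v}\pi\int_0^\infty\frac1{1+ye^x}\,
\frac{y^{v-1}\,dy}{|1-y^ve^{\pi\ri v}|^2}.
\]
This number lies in the fourth quadrant. So does $A/2+1/(e^x-1)$, because
$\re\frac1{e^x-1}\ge-\frac12$. Hence \eqref{eqmu} gives
$|\mu|^{-2}\ge|A/2+1/(e^x-1)|$. The last expression is at least $A/2$ if and
only if $\re e^x\ge1-1/A$. This holds, since by \eqref{eqtri} and the
concavity of the sine,
\[
\re e^x=\frac{\cos\eta\,\sin(A-1)\eta}{\sin A\eta}
=\frac12+\frac{\sin(A-2)\eta}{2\sin A\eta}\ge\frac12+\frac{A-2}{2A}.
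\]
Together with \eqref{eqlow}, we get
$dh/d\ell=\frac12\re\mu\le1/\sqrt{2A}\le h/\ell$, as required.

By \eqref{eqinf}, it follows for all $A$ that
$H(w)\ge h\ge\ell_+/\sqrt{2A}$. It also follows that $H(-r^k)\le kH(-r)$ for
$r>1$, and for $r\le1$ this holds by monotonicity. For $k\ge2$, consider
$kH(w)-H(-(-w)^k)$. It is nonnegative on the rays $(-w)^k>0$, since
$H(w)\ge H(-|w|)$. It is harmonic between these rays, and tends to $0$ at $0$
and at $\infty$. By the maximum principle,
\begin{equation}\label{eqscale}
H(-(-w)^k)\le kH(w).
\end{equation}

This proves the lemma unless $A$ and $k$ are both even. In that case we may
assume $k\ge4$. With $r=|w|$, Lemma \ref{lem22} gives $H(w^k)/k\le H(r^4)/4$.
If $|\arg w|\le3\pi/4$, then $H(r^4)/4\le H(re^{3\pi\ri/4})\le H(w)$ by
\eqref{eqscale}. Otherwise $|\arg w^2|<\pi/2$, and $H(r^4)/4\le H(w^2)/2$ by
Lemma \ref{lem22}.
\end{proof}

\begin{lemma}\label{lem25}
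The set $\cb$ has the properties stated in Theorem \ref{th1}. Every non-real
$w$ with $H(w^2)=2H(w)$ lies on $\partial\cb$.
\end{lemma}

\begin{proof}
Let $w=re^{\ri\phi}$ with $0\le\phi\le\pi$. By Lemmas \ref{lem21} and
\ref{lem22}, the difference $2H(w)-H(w^2)$ is positive for $\phi\le\pi/2$ and
strictly decreasing in $\phi$ on $[\pi/2,\pi]$. It is positive for large $r$
by \eqref{eqinf}. It is negative on $[-r_A,0)$, where $H(w)=0$. Finally, put
$\psi=\pi-\phi\le\pi/2$. The expansion of $V$ at $w=0$ gives
\[
H(w)=\sqrt r\,\sin(\psi/2)\,(1+O(r)),\qquad H(w^2)=r\cos\psi+O(r^3).
\]
Hence $\psi\sim\sqrt r$ on $\partial\cb$ as $r\to0$.
\end{proof}

\subsection{The series near the unit circle}
Let $q$ run through a sequence with $|q|=e^{-\alpha}$ and $\alpha\to0^+$. The
sequence has \emph{type $k$} if $q=\zeta e^{-t}$, where $\zeta$ is a fixed
primitive $k$th root of unity and $t/\alpha\to1+\ri\tau$ for some real $\tau$.
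We then put $T=k^2t$. It has \emph{type $\infty$} if
$|1-q^j|/\alpha\to\infty$ for every $j\ge1$. Every sequence has a subsequence
of some type. Along a sequence we write
\[
\rate f=\limsup\alpha\log|f|.
\]

In the series $-\log(zq)_\infty=\sum_{j\ge1}z^jq^j/(j(1-q^j))$, the $j$th term
has modulus at most $1/(j^2\alpha)$ when $|z|\le1$. By dominated convergence,
uniformly for $|z|\le1$,
\begin{equation}\label{eqprod}
-\log(zq)_\infty=\li_2(z^k)/T+o(1/\alpha),
\end{equation}
where the first term is absent for type $\infty$. Now let $q=\zeta e^{-t}$
with $t\to0$ and $|t|=O(\re t)$. Then $1/(1-q^j)$ is bounded for $k\nmid j$,
and $1/(1-q^j)-1/(jt)$ is bounded for $k\mid j$. So, locally uniformly in
$|z|<1$,
\begin{equation}\label{eqprod2}
-\log(ze^{-bt})_\infty=\li_2(z^k)/T+\Lambda(z)+o(1),
\end{equation}
where $\Lambda$ is holomorphic and depends only on $\zeta$ and $b$.

For $q=\zeta e^{-t}$ define
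\[
R(w)=\sum_{m\ge0}\frac{w^me^{-tQ(m)}}{(q)_m},\qquad
\Phi(s)=\frac{(s-u)^2}{2A}+\li_2(e^s)\quad(\re s<0).
\]
Let $\nu^k=1$ and $\sigma<0$. By Euler's expansion
$1/(z)_\infty=\sum_m z^m/(q)_m$ and termwise integration, we have for small $t$
\begin{equation}\label{eqgauss}
R(\nu e^{u/k})=\frac1{\ri\sqrt{2\pi AT}}
\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}
\frac{e^{(s-u)^2/(2AT)}}{(\nu e^{s/k-bt})_\infty}\,ds.
\end{equation}
By \eqref{eqprod2}, the integrand is
$\exp(\Phi(s)/T+\Lambda(\nu e^{s/k})+o(1))$, uniformly for $\re s\le\sigma$.
If $|1-e^{-x}|<1$, then $s_0=u-Ax=\log(1-e^{-x})$ satisfies
\begin{equation}\label{eqs0}
\re s_0<0,\qquad\Phi(s_0)=V(u),\qquad\Phi'(s_0)=0,\qquad
\Phi''(s_0)=1/A+e^x-1\ne0.
\end{equation}

The following bounds are proved in Section \ref{sec4}.

\begin{proposition}\label{prop}
Let $w\ne0$ and $\ell=\log|w|$, and take a sequence of type $k\le\infty$.
\begin{enumerate}[\rm(i)]
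\item One has $\rate P\le V(k\ell)/k^2$, read as $\ell_+^2/(2A)$ if
$k=\infty$. The inequality is strict if $k<\infty$ and $\tau\ne0$.
\item If $k=1$, $0<\phi<\beta/2$ and $|\arg w|\ge\phi$, then
$\rate R(w)\le H(e^{\ell+\ri\phi})^2$.
\item If $S=\bz$ and $k<\infty$, then $\rate P\le H(\epsilon_kw^k)^2/k^2$.
\end{enumerate}
\end{proposition}

These bounds give only the exponential order. The next lemma will let us
combine them with precise information on a real segment.

\begin{lemma}\label{lem27}
Let $f_j$ be holomorphic on a domain, let $\alpha_j>0$, and suppose that the
functions $v_j=\alpha_j\log|f_j|$ are locally uniformly bounded above. Suppose
that $\limsup v_j\le U$ almost everywhere, where $U$ is continuous. Then
$v_j\le U+o(1)$ locally uniformly. If moreover $U=0$ and $\limsup v_j<0$ at
each point of a segment, then on each compact set $v_j\le-c$ for some $c>0$
and all large $j$.
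\end{lemma}

\begin{proof}
By dominated convergence, $(v_j-U)_+\to0$ in $L^1_{\rm loc}$. The sub-mean
value inequality on small discs gives the first assertion. For the second, the
closed sets $\{v_j\le-1/N\text{ for all }j\ge N\}$ cover the segment. By
Baire's theorem, one of them contains a smaller segment. Now apply the
two-constant theorem \cite[Theorem 4.3.7]{Ra} in a relatively compact
subdomain slit along that segment.
\end{proof}

The boundedness hypothesis holds for $\alpha\log|P(w,q)|$ and for
$n^{-1/2}\log|p_n(w)|$ as functions of $w$. This follows from
$|P(w,q)|\le P(|w|,|q|)=e^{O(1/\alpha)}$ and Cauchy's inequality.

\subsection{Proof of Theorem \ref{th3}}
On $\Omega$ we have $M(w)=\re\sqrt{V(u)}/k>0$. Every component of $\Omega$
meets the real axis. This follows from Lemma \ref{lem25} in cases (a) and (b),
and in case (c) the set $\Omega$ is a horizontal strip. It is therefore enough
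to work on a relatively compact subdomain $\Omega'$ of $\Omega$ that meets
$\br$.

\medskip\noindent\emph{Step 1: an upper bound.}
Every sequence of any type satisfies $\rate P\le M(w)^2$. For $S=\bz$, this
follows from Proposition \ref{prop}(i),(iii) and Lemma \ref{lem24}. In case
(c), for type $1$ we have
\begin{equation}\label{eqPR}
P(w,q)=\sum_{\omega'\in J}c_{\omega'}R(\omega'w),
\end{equation}
and we use part (ii), or part (i) if $u$ is real. The other types have rate at
most $V(2\ell)/4<M(w)^2$, by part (i) and Lemma \ref{lem22}. Hence
$\max_{|q|=e^{-\alpha}}|P|\le\exp((M(w)^2+o(1))/\alpha)$. Cauchy's inequality
with $\alpha=M(w)/\sqrt n$ gives
\begin{equation}\label{equp}
\limsup n^{-1/2}\log|p_n(w)|\le2M(w).
\end{equation}

\medskip\noindent\emph{Step 2: the saddle point contribution.}
Put $\zeta=(-1)^{k-1}$, $q=\zeta e^{-t}$ and $t=z/(k\sqrt n)$. In case (b) we
have $P=R((-1)^Bw)$, and we take $\nu=(-1)^{B+1}$. In the other cases we take
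$\nu=1$. Let $c=c_\omega$ in case (c), and $c=1$ otherwise.

Exclude for the moment the case $S=\bz$, $A=1$. Then \eqref{eqs0} holds on
$\Omega$, by \eqref{eqdisc} or Lemma \ref{lem22}. Define
\[
g_n(u)=\frac{c\,\zeta^n}{2\pi\ri}\iint
\frac{e^{nt+(s-u)^2/(2AT)}}{\ri\sqrt{2\pi AT}\,(\nu e^{s/k-bt})_\infty}\,ds\,dt,
\]
where the integral is taken over
\[
s=s_0+\ri y_1\big(\sqrt V/\Phi''(s_0)\big)^{1/2},\qquad
z=\sqrt V+\ri y_2V^{1/4},\qquad y_1,y_2\in[-\varepsilon,\varepsilon].
\]
The roots are holomorphic in $u$ and positive for real $u$. On this surface
\[
nt+\frac{\Phi(s)}T=\frac{\sqrt n}k\Big(z+\frac{\Phi(s)}z\Big)
=\frac{\sqrt n}k\Big(2\sqrt V-\frac{y_1^2}2-y_2^2+O(|y|^3)\Big).
\]
Fix $\varepsilon$ small in terms of $\Omega'$. Then $g_n$ is holomorphic on
$\Omega'$ for large $n$. By \eqref{eqprod2} and Laplace's method,
\begin{equation}\label{eqg}
g_n(u)=\zeta^nC(u)\,n^{-3/4}e^{2\sqrt{nV(u)}/k}(1+o(1))
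\end{equation}
uniformly on $\Omega'$, where $C$ is holomorphic, has no zeros, and does not
depend on $\varepsilon$.

If $S=\bz$ and $A=1$, then $P=(-wq^B)_\infty$, and we put
$g_n=\frac1{2\pi\ri}\int e^{nt}P\,dt$ over the same segment in $z$. The
function $x(v)=\log(1+e^v)$ continues holomorphically to the complement of the
half-lines $\re v\ge0$, $\im v\in\pi+2\pi\bz$. The ray $u-[0,\infty)\sqrt V$
avoids these half-lines. This is clear if $\ell\le0$ or $\phi=0$. If
$\ell,\phi>0$, the ray descends and meets the imaginary axis at height
$\phi-\ell\im V/(2H(w)^2)>-\pi$, by Lemma \ref{lem23}; the case $\phi<0$ is
symmetric. So for small $\varepsilon$ the Euler--Maclaurin formula gives
\[
P=\exp\sum_{j\ge B}x(u-jt)=\exp\big(V(u)/t-b\,x(u)+o(1)\big),
\]
and \eqref{eqg} follows again.

\medskip\noindent\emph{Step 3: real $u$.}
We claim that for every $u\in\Omega'\cap\br$,
\begin{equation}\label{eqreal}
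\limsup n^{-1/2}\log|p_n(w)-g_n(u)|<2M(w).
\end{equation}
Write $p_n(w)$ as a Cauchy integral over $|q|=e^{-\alpha}$ with
$\alpha=M(w)/\sqrt n$. The segment in $z$ of Step 2 corresponds to an arc of
this circle. A sequence of some type outside the arc has type different from
$k$, or has $\tau\ne0$. In both cases $\rate P<M(w)^2$. For type $1$ in case
(b), this follows from Proposition \ref{prop}(iii), because $w\in\cb$. In all
other cases it follows from part (i) and Lemma \ref{lem22}. So the complement
of the arc is negligible in \eqref{eqreal}. By part (ii) with a small
$\phi>0$, so are the terms $\omega'\ne\omega$ of \eqref{eqPR} on the arc.

This proves the claim if $S=\bz$ and $A=1$. Otherwise, insert \eqref{eqgauss}
with $\sigma=s_0$. On that line,
\[
\rho(\Phi(s))\le\rho\Big(\frac{(s-u)^2}{2A}\Big)+\rho(\li_2(e^s))
\le\frac A2x^2+\li_2(e^{s_0})=V(u).
\]
Equality throughout forces $e^s>0$ and $(s-u)^2>0$, hence $s=s_0$. By
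\eqref{eqrho}, compactness and the decay of the Gaussian, the part
$|y_1|>\varepsilon$ is negligible. What remains is $g_n(u)$.

\medskip\noindent\emph{Step 4: continuation.}
Apply Lemma \ref{lem27} to $f_n=(p_n-g_n)e^{-2\sqrt{nV}/k}$ on $\Omega'$, with
$\alpha_n=n^{-1/2}$ and $U=0$. Its hypotheses hold by \eqref{equp},
\eqref{eqg} and \eqref{eqreal}. Thus on each compact subset
$f_n=O(e^{-\delta\sqrt n})$ for some $\delta>0$, and \eqref{eqg} gives the
theorem. \qed

\section{Applications of Theorem \ref{th3} to the zeros}\label{sec3}

\subsection{The gaps of $J$}
For a prime $p$, let $S_p$ be the set of $m$ for which $Q(m)$ is $p$-integral.
It contains $0$ and is periodic modulo a power of $p$. Define $J_p$ from $S_p$
as in \eqref{eqJ}. Then $1\in J_p$. Since
$\mathbf 1_S=\prod_p\mathbf 1_{S_p}$, the Chinese remainder theorem gives
$J=\prod_pJ_p$. In particular $J_p\subset J$.

\begin{lemma}\label{lem31}
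If $S\ne\bz$, then every gap has length at most $\pi$.
\end{lemma}

\begin{proof}
Some $J_p$ differs from $\{1\}$. It is stable under Galois conjugation,
because $\mathbf 1_{S_p}$ takes rational values. So $J$ contains $1$ and all
primitive $p^e$th roots of unity for some $e\ge1$. This suffices if
$p^e\le3$. In general, one of any two consecutive $p^e$th roots of unity is
primitive, so the gaps have length at most $4\pi/p^e$.
\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2} and their corollaries}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor3}]
The properties of $\cb$ were proved in Lemma \ref{lem25}. Let $\ca$ be the set
asserted to be the attractor. It is closed and has measure zero. The cases of
Theorem \ref{th3} cover $\bc\setminus\ca$. For Theorem \ref{th2} this holds
because every gap has length at most $\min(\pi,2\pi a)=\beta$. Hence compact
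sets disjoint from $\ca$ contain no zeros for large $n$, and
\[
\frac1{2\sqrt n}\log|p_n|\to M\qquad\text{on }\bc\setminus\ca.
\]
These functions are subharmonic and locally uniformly bounded above, so the
convergence holds in $L^1_{\rm loc}(\bc)$ by \cite[Theorem 4.1.9]{Ho}. Since
$\deg p_n\sim\sqrt{n/a}$, the normalized counting measures tend to
$\frac{\sqrt a}\pi\Delta M$ as distributions. By \eqref{eqinf},
$M(w)=(\log|w|)/(2\sqrt a)+o(1)$ at infinity. So the limit has mass $1$, and
the convergence is weak.

It remains to show that $M$ is not harmonic near any point of $\ca$. It
suffices to treat a dense subset of $\ca$.

Near a nonzero point of a ray in Theorem \ref{th2}, the function $M$ is
symmetric about the ray. If it were harmonic, its normal derivative would
vanish. But its one-sided angular derivatives are $\pm\frac12\im\mu\ne0$, by
the proof of Lemma \ref{lem21}.

The same argument applies in Theorem \ref{th1} at negative points
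$w\ne-r_A$ near which $M=H$. Indeed, $\mu$ is purely imaginary and nonzero for
$|w|<r_A$. For $|w|>r_A$ we have $0<\eta\le\pi$, so $\im\mu^{-2}<0$ by
\eqref{eqmu}.

Finally, let $A$ be even and $H(w_0^2)=2H(w_0)$ with $w_0\ne0$. Then
$\re w_0<0$. The function $\frac12H(w^2)$ is harmonic near $w_0$, is at most
$M$, and equals $M$ at $w_0$. If $M$ were harmonic, the two would agree near
$w_0$. This contradicts the strict angular monotonicity in the proof of Lemma
\ref{lem25}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{th1}, $\partial\cb$ meets the circle $|w|=r_A$ at two non-real
points. By Corollary \ref{cor3}, a small disc about either of them contains a
positive proportion of the zeros.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The case $a\ge1/2$ follows from Lemma \ref{lem31}. Let $d$ be the denominator
of $a$, so that $a\ge1/d$. Suppose that $p^e$ exactly divides the denominator
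of $b$ and does not divide $d$. Then $am+b$ has $p$-adic valuation $-e$ for all
$m$. So $S_p=p^e\bz$, and $J$ contains all $p^e$th roots of unity. For all but
finitely many $b$ modulo $1$ there is such a $p^e>d$, and then the gaps are
shorter than $2\pi a$.

Now let $d$ be odd and squarefree, and let $p\mid d$. If $p^2$ divides the
denominator of $b$, then $J_p$ contains all $p$th roots of unity by the above.
Otherwise $S_p$ consists of one or two classes modulo $p$. The same conclusion
then holds, since a sum of two $p$th roots of unity is never zero. Hence $J$
contains all $d$th roots of unity, and the gaps have length at most
$2\pi/d\le2\pi a$.
\end{proof}

\begin{remark}\label{rem31}
The conclusion of Theorem \ref{th2} fails if some gap is longer than $4\pi a$,
as happens for $(a,b)=(1/8,1/4)$. Suppose that it held. By Theorem
\ref{th3}(c) and normality, suitable branches of
$\frac1{2\sqrt n}\log p_n(\omega^{-1}e^u)$ would continue $\sqrt V$, and hence
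$x$, holomorphically across the line $\phi=\pi A$. Here $A<1$, and $\lambda$
has a critical point $x_c=\log(1/A-1)+\pi\ri$ with $\im\lambda(x_c)=\pi A$. It
is a limit of points $y$ with $0<\im y<\pi$ and $\im\lambda(y)<\pi A$, that
is, of values of $x$. So $x(\lambda(x_c))=x_c$, which contradicts
$\lambda'(x)x'=1$.
\end{remark}

\section{Asymptotic analysis}\label{sec4}

This section proves Proposition \ref{prop}. When $\re x(u)>0$, we turn the sum
over $m$ into an integral with phase $\Psi$. When $\re x(u)<0$, we use
\eqref{eqgauss}, whose phase is $\Phi$. In each case we need a path on which
$\rho$ of the phase is at most $\rho(V(u))$.

\subsection{The case $\re x(u)>0$}
Call $u$ \emph{admissible} if one of the following holds:
\begin{enumerate}[(I)]
\item $0<\phi<\beta/2$;
\item $A\ge2$, $\pi/2<\phi<\pi$ and $\xi>0$.
\end{enumerate}
In both cases $\xi>0$ and $0<\eta<\phi/A<\pi/2$. We write $y=X+\ri Y$.

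\begin{lemma}\label{lem41}
Let $u$ be admissible. There is a continuous, piecewise smooth function
$g:[0,\infty)\to[0,\pi/2]$, with $g'\to0$ at infinity, such that
$\rho(\Psi)\le\rho(V)$ on the segment $[0,\ri g(0)]$ and on the graph
$Y=g(X)$.
\end{lemma}

\begin{proof}
For $0<Y\le\pi/2$ we have $\im\lambda'<0$. So $\re\lambda$ increases with $Y$,
and $\im\lambda$ decreases with $X$. Recall that $\Psi'=u-\lambda$. It follows
that $\im\Psi$ has a strict minimum at $x$ on the horizontal line through $x$,
and a strict maximum at $x$ on the vertical segment through $x$. Along a graph
on which $\im\Psi$ is constant,
\begin{equation}\label{eqlevel}
g'=-\im\Psi'/\re\Psi',\qquad d\Psi/dX=|\Psi'|^2/\re\Psi'.
\end{equation}
Since $\Psi''(x)\ne0$, such level curves are smooth up to $x$.

\emph{The part $X>\xi$.} On the half-line $Y=\eta$ we have $\re\lambda'>0$. In
case (I) this follows from $\re e^y>1$, and in case (II) from
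$\re\frac1{e^y-1}\ge-\frac12$. Hence $\re\Psi'<0$ for $\eta\le Y\le\phi/A$, so
$\im\Psi$ decreases with $Y$ there. At $Y=\eta$ it exceeds $\im V$. On
$Y=\phi/A$ we have $\im\Psi'<0$, so
$\im\Psi<\im\Psi(\xi+\ri\phi/A)<\im V$. Thus the equation $\im\Psi=\im V$
defines a graph issuing from $x$. By \eqref{eqlevel}, $\re\Psi$ decreases
along it and $g'\to0$.

\emph{The part $X<\xi$ in case (I).} Take the curve $y=x(\ell'+\ri\phi)$,
$\ell'\le\ell$, which joins $0$ to $x$. By Lemma \ref{lem22},
$dy/d\ell'=1/\lambda'(y)$ lies in the open first quadrant. So the curve is a
graph. As $d\Psi=(\ell-\ell')\,dy$, both $\re\Psi$ and $\im\Psi$ increase
along it from $\Psi(0)=0$.

\emph{The part $X<\xi$ in case (II).} Now $\re\Psi'>0$ on the rectangle
$[0,\xi]\times(0,\eta]$, except at $x$. On its top side $\im\Psi>\im V$. On its
bottom side $\im\Psi=\phi X<\im\Psi(\xi)<\im V$. So $\im\Psi=\im V$ defines a
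graph from a point $\ri g(0)$ to $x$, with $0<g(0)<\eta$. On it
$\re\Psi\le\re V$, by \eqref{eqlevel}. It remains to show that
$\rho(\Psi(\ri Y))$ increases for $0<Y<\eta$.

We have
$\lambda(\ri Y)=\log(2\sin\frac Y2)+\ri(\frac\pi2+(A-\frac12)Y)$. Put
\[
\gamma=\phi-\frac\pi2,\qquad Y_*=\frac\gamma{A-1/2},\qquad v=1-\frac Y{Y_*},
\qquad\delta=\ell-\log\Big(2\sin\frac Y2\Big).
\]
Here $\delta=\re\Psi'(\ri Y)>0$, $\gamma<\pi/2$ and $Y_*<\pi/3$. Also
$Y_*<\eta$, since $\im\lambda(\ri\eta)>\phi$. The derivative of $\Psi(\ri Y)$
is $-\gamma v+\ri\delta$. Integrating, and using that $\sin(Y/2)/Y$ decreases,
we find
\[
\re\Psi=-\tfrac12\gamma Y(1+v),\qquad0<\im\Psi\le Y(1+\delta).
\]
The derivative of $\rho(\Psi(\ri Y))$ has the sign of $\chi-\kappa$, where
$\chi=\tan(\frac12\arg\Psi)>0$ and $\kappa=\gamma v/\delta$. If $v\le0$, this
is positive. If $v>0$, then $\re\Psi<0$ and $\chi>1$, so we may assume that
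$\kappa>1$. Then $\delta<\pi v/2$, and
\[
\chi-\frac1\chi=-\frac{2\re\Psi}{\im\Psi}
\ge\gamma\,\frac{1+v}{1+\pi v/2}\ge\frac{4\gamma}{2+\pi}.
\]
On the other hand,
\[
\delta>\int_Y^{Y_*}\frac12\cot\frac{Y'}2\,dY'
\ge v\,\frac{Y_*}2\cot\frac{Y_*}2\ge\frac{\pi v}{2\sqrt3}.
\]
So $\kappa\le2\sqrt3\gamma/\pi<\sqrt3$, and
$\kappa-1/\kappa\le\frac23\kappa\le4\gamma/(\pi\sqrt3)$. Since
$\pi\sqrt3>2+\pi$, we conclude that $\chi>\kappa$.
\end{proof}

The remaining terms of the Poisson summation are controlled by the function
\begin{equation}\label{eqE}
E(y)=\re\frac{D(y)}y=-\int_0^1\log|1-e^{-vy}|\,dv.
\end{equation}

\begin{lemma}\label{lem42}
If $X>0$, $0\le Y_0\le\pi/2$ and $Y\ge Y_0$, then
$E(X+\ri Y)\le E(X+\ri Y_0)$.
\end{lemma}

\begin{proof}
If $Y\le3\pi/2$, then $\cos vY\le\cos vY_0$ for $0\le v\le1$, and we use
\eqref{eqE}. So we may assume that $Y\ge3\pi/2$ and $Y_0=\pi/2$. Put
$y_j=X+j\pi\ri/2$. We have $|\li_2(e^{-y})|\le e^{-X}\pi^2/6$, while the
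alternating series give $\re D(y_1)\ge\pi^2/6$ and
$\im D(y_1)\ge\frac89e^{-X}$. Therefore
\[
\frac6{\pi^2}E(X+\ri Y)\le\frac X{|y_3|^2}+\frac{e^{-X}}{|y_3|},\qquad
\frac6{\pi^2}E(y_1)\ge\frac{X+\frac8{3\pi}e^{-X}}{|y_1|^2}.
\]
After multiplication by $|y_1|^2$, it suffices to show that
\[
e^{-X}\Big(\frac{|y_1|^2}{|y_3|}-\frac8{3\pi}\Big)\le\frac{2\pi^2X}{|y_3|^2}.
\]
The bracket is at most $X^2/|y_3|$, since $\pi/6<8/(3\pi)$. Finally,
$Xe^{-X}|y_3|<3<2\pi^2$.
\end{proof}

\begin{lemma}\label{lem43}
Let $u$ be admissible and $\phi\le\phi'\le2\pi-\phi$. Let $T\to0$ with
$\re T>0$ and $|T|=O(\re T)$. Let $F=F_T$ be entire functions such that,
uniformly for $\re y\ge0$,
\[
\log|F(y)|\le\re\frac{D(y)-Ay^2/2}T+O(|y|)+o(1/|T|).
\]
Then
\[
\limsup\,(\re T)\log\Big|\sum_{m\ge0}e^{(\ell+\ri\phi')m}F(mT)\Big|
\le\rho(V(u)).
\]
\end{lemma}

\begin{proof}
Write $T=T_0(1+\ri\tau)$ with $T_0>0$ and $\tau$ real and bounded. Let
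$\Gamma$ consist of $[0,\ri g(0)]$ and the graph of $\max(g(X),\tau X)$. We
claim that
\begin{equation}\label{eqGam}
T_0\re(\Psi(y)/T)\le\rho(V)\qquad(y\in\Gamma).
\end{equation}
On the path of Lemma \ref{lem41} this follows from \eqref{eqrho}. At any other
point of $\Gamma$ we have $y=X(1+\ri\tau)$ with $\tau X>g(X)$. Put
$y_0=X+\ri g(X)$. By Lemma \ref{lem42} and \eqref{eqrho},
\begin{align*}
T_0\re\frac{\Psi(y)}T&=X\re\frac{\Psi(y)}y=\ell X-\frac A2X^2+XE(y)\\
&\le\ell X-\frac A2X^2+XE(y_0)=X\re\frac{\Psi(y_0)}{y_0}\le\rho(\Psi(y_0)).
\end{align*}
This proves \eqref{eqGam}.

Let $y$ run along $[T/2,\ri T_0]$ and then along $\Gamma+\ri T_0$, and let
$C_+$ be the path of $m=y/T$. It starts at $1/2$, lies above the real axis,
and stays uniformly away from $\bz$. Let $C_-$ be the conjugate of the path
constructed in the same way from $\overline T$. With
$f(m)=e^{(\ell+\ri\phi')m}F(mT)$, the residue theorem gives
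\[
\sum_{m\ge1}f(m)=\int_{C_+}\frac{f(m)\,dm}{1-e^{2\pi\ri m}}
+\int_{C_-}\frac{f(m)e^{-2\pi\ri m}\,dm}{1-e^{-2\pi\ri m}}.
\]
To justify this, note that on and between the paths $y=X(1+\ri\tau')+O(1)$
with $\tau'$ between $0$ and $\tau$. So
$T_0\re(y^2/T)\ge X^2/(1+\tau^2)-O(X+1)$, and the integrands have Gaussian
decay there.

Both denominators are bounded away from $0$. On $C_+$ we have
$|e^{(\ell+\ri\phi')m}|\le|e^{um}|$. Since $D$ is uniformly continuous, the
shift by $\ri T_0$ changes $\Psi/T$ by $O(|y|)+o(1/T_0)$. On the initial
segment $\Psi=o(1)$. So by \eqref{eqGam} and the Gaussian decay, the first
integral has modulus at most $\exp((\rho(V)+o(1))/T_0)$. On $C_-$ we have
$|e^{(\ell+\ri\phi'-2\pi\ri)m}|\le|e^{\bar um}|$, and the same bound follows
by conjugation. Finally, $|f(0)|\le e^{o(1/T_0)}$.
\end{proof}

\subsection{The case $\re x(u)<0$}

\begin{lemma}\label{lem44}
Let $A\ge2$, $0<\phi<\pi$ and $\xi<0$. Along a sequence of type $k<\infty$,
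one has $\rate R(\nu e^{u/k})\le\rho(V(u))/k^2$ whenever $\nu^k=1$.
\end{lemma}

\begin{proof}
By \eqref{eqdisc}, the relations \eqref{eqs0} hold. Write
$s_0=\sigma+\ri\theta$, so that $0<\theta<\pi$ and $\sigma-\ell=-A\xi>0$. Put
$s_1=\sigma+\ri(2\pi-\theta)$. On the line $L$ of points $s=\sigma+\ri Y$,
\[
\frac{d}{dY}\im\Phi=\re\Phi'=\log|1-e^{s_0}|-\log|1-e^s|.
\]
This periodic function changes sign only at $Y\equiv\pm\theta\pmod{2\pi}$, and
its mean is $-\xi>0$. Hence $s_0$ is the strict maximum point of $\im\Phi$ on
the part $Y\le2\pi-\theta$ of $L$. Likewise $s_1$ is the strict minimum point
on the part $Y\ge\theta$. Moreover,
\[
\im\Phi(s_0)+\im\Phi(s_1)=2(\sigma-\ell)(\pi-\phi)/A>0.
\]
So $|\im\Phi|\le\im V$ on $[s_0,s_1]$.

On $L$, the function $\im\Phi'=(Y-\phi)/A-\arg(1-e^s)$ is concave for
$0\le Y\le\pi$. It vanishes at $\theta$ and is positive at $\pi$. So
$\re\Phi$ decreases on $\theta\le Y\le\pi$. For $Y\ge\pi$, its value at $Y$ is
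at most its value at $2\pi-Y$, because $(Y-\phi)^2\ge(2\pi-Y-\phi)^2$. Thus
$\re\Phi\le\re V$, and hence $\rho(\Phi)\le\rho(V)$, on $[s_0,s_1]$.

We attach to each $s_j$ a curve on which $\Phi=\Phi(s_j)-v$, with $v$
increasing from $0$ to $\infty$. If the curve meets a critical point, we
continue along any descending branch.

At $s_0$ the maximum of $\im\Phi$ on $L$ is nondegenerate, so one such curve
leaves $L$ to the left. It stays in the quadrant $\re s<\sigma$, $\im s<\pi$,
because $\im\Phi<\im V$ on the rest of the boundary of this quadrant. On the
horizontal side, this follows from
$\im\Phi=(\re s-\ell)(\pi-\phi)/A\le\im\Phi(\sigma+\pi\ri)$.

At $s_1$ we have $\Phi'(s_1)=2\ri(\pi-\phi)/A$. So the curve starts upwards,
and it lies to the left of $L$, because $\im\Phi>\im\Phi(s_1)$ on $L$ above
$s_1$. On the horizontal half-line to the left of $s_1$ we have
$\im\Phi'\ge\im\Phi'(s_1)>0$, so $\im\Phi<\im\Phi(s_1)$ there. Hence this curve
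stays in the quadrant $\re s<\sigma$, $\im s>2\pi-\theta$.

Since $\li_2(e^s)$ is bounded for $\re s\le\sigma$, the two curves exist for
all $v$ and tend to $\ell-\ri\infty$ and $\ell+\ri\infty$, respectively. Move
the contour in \eqref{eqgauss} to their union with $[s_0,s_1]$. By
\eqref{eqrho}, the integrand is $O(e^{\rho(V)/(k^2\alpha)})$ there, with an
extra factor $e^{-v\re(1/T)}$ on the two curves. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
\emph{Part (i).} Apply \eqref{eqprod} to
$1/(q)_m=(q^{m+1})_\infty/(q)_\infty$. For type $\infty$, this gives
$|1/(q)_m|=e^{o(1/\alpha)}$ uniformly in $m$, so
$\rate P\le\ell_+^2/(2A)$. For type $k<\infty$, it gives
$1/(q)_m=\exp(D(kmt)/T+o(1/\alpha))$. With $v=m\alpha$, we obtain
\[
\rate P\le\max_{v\ge0}
\Big(\ell v-\frac A2v^2+\frac vkE\big(kv(1+\ri\tau)\big)\Big),
\]
where the value at $v=0$ is $0$. By \eqref{eqE}, $E(y)<E(\re y)$ for non-real
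$y$ with $\re y>0$. Now compare with \eqref{eqmax}, noting that $V(k\ell)>0$.

\medskip\noindent\emph{Part (ii).} For type $k<\infty$ and $0\le j<k$, put
\[
F_j(y)=e^{-tQ(j+y/(kt))}\,\frac{(q^{j+1}e^{-y/k})_\infty}{(q)_\infty}.
\]
By \eqref{eqprod}, these functions satisfy the hypothesis of Lemma
\ref{lem43}. For $k=1$ we have $R(w)=\sum_{m\ge0}w^mF_0(mT)$, and that lemma
gives the result.

\medskip\noindent\emph{Part (iii).} Put $u=\log(\epsilon_kw^k)$, and let
$\ell,\phi,\xi$ now refer to this $u$. By Lemma \ref{lem27}, it suffices to
treat almost all $w$. After conjugating $w$ and $q$ if necessary, we may
therefore assume that $0<\phi<\pi$, $\phi\ne\pi/2$, $\ell\ne0$ and $\xi\ne0$.

Let $A\ge2$ and $\xi>0$. Then $u$ is admissible. By \eqref{eqeps},
\[
P=\sum_{0\le j<k}\zeta^{Q(j)}w^j\sum_{m\ge0}e^{um}F_j(mT),
\]
and we apply Lemma \ref{lem43}, with $\re T=k^2\alpha$.

Let $A\ge2$ and $\xi<0$. By \eqref{eqeps}, the sequence $\zeta^{Q(m)}$ is a
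linear combination of the sequences $\omega^m$ with $\omega^k=\epsilon_k$. So
$P$ is a fixed linear combination of the functions $R(\nu e^{u/k})$ with
$\nu^k=1$, and we apply Lemma \ref{lem44}.

Finally let $A=1$, so that $P=(-wq^B)_\infty$ and $e^u=-(-w)^k$. If $|w|<1$,
then \eqref{eqprod} gives $P=\exp(V(u)/T+o(1/\alpha))$, and we use
\eqref{eqrho}. If $|w|>1$, we pass to a theta function, as is done for the
Durfee polynomials in \cite{HZ}. By the Jacobi triple product identity,
\[
P=\frac1{(q)_\infty(-q^{1-B}/w)_\infty}
\sum_{0\le j<k}\zeta^{Q(j)}w^j\sum_{m\in\bz}e^{um-tQ(j+km)}.
\]
By \eqref{eqprod}, the first factor is $\exp(c/T+o(1/\alpha))$, with $c$ as in
Lemma \ref{lem23}. By Poisson summation, the inner sum equals
\[
e^{-tQ(j)}\sqrt{\frac{2\pi}T}\,\sum_{m\in\bz}
\exp\frac{\big(u+2\pi\ri m-kt(j+b)\big)^2}{2T}.
\]
So \eqref{eqrho} and Lemma \ref{lem23} give
$\rate P\le\sup_m\rho(V_m)/k^2=H(e^u)^2/k^2$. \qed

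\end{document}
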